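\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\test}{{\mathfrak D}}
\DeclareMathOperator{\tr}{tr}

\title{Spin, Statistics, and Three Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kuckert and Lorenzen have shown that for a quantum field with
  modular P$_1$CT-symmetry, the products of two modular conjugations
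  form a covariant representation of the universal covering of the
  restricted Lorentz group, and that this representation obeys Pauli's
  spin-statistics relation. A short proof is given under the same
  assumptions. It includes their description of the covering group by
  pairs of wedges. Wedges are treated as traceless involutive
  $2\times2$ matrices, and the construction is reduced to the identity
  $J_aJ_bJ_c=J_{abc}$ for linearly dependent $a$, $b$, and $c$.
\end{abstract}

\section{Introduction}

A quantum field with infinitely many components can be covariant under
a representation that violates the spin-statistics relation
\cite{Str}. A theorem covering such fields must, therefore, single out
a representation, and modular theory offers a way to do so. Guido and
Longo \cite{GL95} started from the modular groups of the wedge
algebras, and Kuckert \cite{Kuc95} started from the modular
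conjugations. The first approach has recently been extended to a large
class of Lie groups by Morinelli, Neeb, and \'Olafsson \cite{MNO}, in
a setting where a unitary representation is part of the data.

In the theorem of Kuckert and Lorenzen \cite{KL}, no representation is
given. The only symmetry assumption is {\it modular P$_1$CT-symmetry}:
the modular conjugation $J_a$ of each wedge $a$ implements the
reflection at the edge of $a$, and it depends continuously on $a$. The
conclusion is that the operators $J_aJ_b$ form a covariant
representation of the universal covering of the restricted Lorentz
group in which the rotation by $2\pi$ is the statistics operator. The
rotation group had been treated in Ref.~\cite{Kuc04}, and the
Poincar\'e group is the subject of Lorenzen's thesis \cite{Lor}.

The proof in Ref.~\cite{KL} has two parts. First, the covering group
is obtained as a quotient $\G_L$ of the set of pairs of wedges, by an
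analysis of commutants, square roots, and polar decompositions with
respect to varying time directions. The representation is then built
for rotations, for boosts, for stabilizers of wedges, and finally for
general elements. This part draws on Ref.~\cite{Kuc04} and on the work
of Buchholz and Summers \cite{BS}, who had gone through these stages
in the bosonic case, replacing the cohomological argument of
Ref.~\cite{BDFS}.

In the present article, both parts are derived from a few facts about
$2\times2$ matrices. Wedges are identified with traceless involutions,
and the class of a pair $(a,b)$ in $\G_L$ turns out to be the matrix
product $ab$. That $J_aJ_b$ depends on $ab$ only follows from an
identity between three reflections. This identity, in turn, holds
because a continuous map on the multiplicative group $\complex^\times$
is a homomorphism as soon as it respects integer powers. Lorentz
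transformations are never split into rotations and boosts, and no
result of Refs.~\cite{KL,Kuc04,BS} is used. The prerequisites are the
usual covering of the Lorentz group by $SL(2,\complex)$, which is used
in Ref.~\cite{KL} as well, and the definition of a modular conjugation.

Several ingredients have a history. The matrices $\vec a\cdot\vec\sigma$
with real unit vectors $\vec a$ occur in the appendix of
Ref.~\cite{Kuc04}, and the description of wedges by an adjoint orbit
is familiar, see Ref.~\cite{MNO}. In hyperbolic geometry, traceless
matrices describe oriented lines, and J{\o}rgensen's Lie product
$gh-hg$ gives the common perpendicular of two axes; see
Ref.~\cite{Fen}. Lemma~\ref{lem:three} is modelled on the classical
theorem of the three reflections \cite{Bac}. Passing from powers to
one-parameter groups by continuity, choosing a reflection common to
two group elements, and using the compactness of the sphere of
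time-zero directions are ideas found in Ref.~\cite{BS}; an abstract
form of the first is Oeh's theorem, as presented in Ref.~\cite{Nee}.
The generic third element in Lemma~\ref{lem:hom} is a device known
from Weil's work on birational group laws. The contribution made here
is to apply the argument on powers to the two-dimensional group
$\complex^\times$ in one step, and to arrange the proof so that
nothing else about the $J_a$ has to be computed.

Section~\ref{sect:prel} introduces the matrix description of wedges.
The group theoretic results are stated in Section~\ref{sect:statements}
and proved in Section~\ref{sect:proofs}. They are applied to quantum
fields in Section~\ref{sect:spst}, and Section~\ref{sect:pct} adds a
remark on PCT-symmetry.

\subsection{Preliminaries}\label{sect:prel}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and identify
$x\in\reals^{1+3}$ with the hermitian matrix
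$x^0+\vec x\cdot\vec\sigma$, whose determinant is the Minkowski square
of $x$. The group $G:=SL(2,\complex)$ is connected and simply
connected, and $\Lambda(g)x:=gxg^\dagger$ defines a covering
homomorphism with kernel $\{\pm1\}$ from $G$ onto the restricted
Lorentz group $L_1$.

A {\it zweibein} is a pair $(t,s)$ of vectors with Minkowski products
$t\cdot t=1$, $s\cdot s=-1$, and $t\cdot s=0$. Its {\it wedge} is the
set $\{x:\,x\cdot s>|x\cdot t|\}$, whose {\it edge} is the plane
$\{t,s\}^\perp$. The set $\bar Z$ of wedges carries the quotient
topology from the space $Z$ of zweibeine. Define
\[ X:=\{a\in M_2(\complex):\ \tr a=0,\ \det a=-1\}. \]
This is the orbit of $\sigma_3$ under conjugation by $G$. In
particular, $a^2=1$ and $ab\in G$ for all $a,b\in X$.

\begin{lemma}\label{lem:wedges}
  There is a homeomorphism $a\mapsto\cW_a$ from $X$ onto $\bar Z$ with
  \begin{equation}\label{eq:dictionary}
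    \Lambda(g)\cW_a=\cW_{gag^{-1}},\qquad -\cW_a=\cW_{-a},\qquad
    j_a=-\Lambda(ia),
  \end{equation}
  where $j_a$ denotes the orthogonal reflection at the edge of $\cW_a$.
\end{lemma}

The proof is in Section~\ref{sect:wedges}. We identify $\bar Z$ with
$X$ from now on. Two consequences of eq.~(\ref{eq:dictionary}) are
\begin{equation}\label{eq:jj}
  j_aj_b=\Lambda(ab)\qquad{\rm and}\qquad j_a\cW_b=\cW_{-aba}.
\end{equation}

\subsection{Pairs of wedges: definitions and statements}
\label{sect:statements}

The following definitions are those of Ref.~\cite{KL}. Lorentz
transformations, including $-1$, act on $\M_L:=\bar Z\times\bar Z$
componentwise. One writes $(a,b)\sim(c,d)$ if $(c,d)=\pm\mu^2(a,b)$
for some $\mu\in L_1$ that commutes with $j_aj_b$.

\begin{proposition}\label{prop:sim}
  $(a,b)\sim(c,d)$ if and only if $ab=cd$. In particular, $\sim$ is an
  equivalence relation.
\end{proposition}

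Let $\pi:\M_L\to\G_L:=\M_L/\!\sim$ be the projection onto the quotient
space, and put $\tilde\lambda(\pi(a,b)):=j_aj_b$.

\begin{theorem}\label{thm:G_L}
  The map $\pi(a,b)\mapsto ab$ is a homeomorphism from $\G_L$ onto
  $G$, and it carries $\tilde\lambda$ into $\Lambda$. Furthermore:
  \begin{enumerate}[(i)]
  \item $\tilde\lambda:\G_L\to L_1$ is a two-sheeted covering map with
    the fibers $\{\pi(a,b),\pi(a,-b)\}$.
  \item The space $\G_L$ is simply connected.
  \item Exactly one group product $\odot$ on $\G_L$ satisfies
    \begin{equation}\label{eq:odot}
      \pi(a,b)\odot\pi(b,c)=\pi(a,c)\qquad\mbox{for all }a,b,c\in X.
    \end{equation}
    It corresponds to the matrix product in $G$, so $\tilde\lambda$ is
    a homomorphism.
  \end{enumerate}
\end{theorem}

The representation will be obtained from the next theorem. In the
special case $J_{-a}=J_a$, it yields the homomorphism of $L_1$
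constructed in Ref.~\cite{BS}.

\begin{theorem}\label{thm:extension}
  Let $a\mapsto J_a$ be a continuous map from $X$ into a Hausdorff
  topological group $\Gamma$ such that
  \begin{equation}\label{eq:reflection}
    J_a^2=1\qquad{\rm and}\qquad J_aJ_bJ_a=J_{aba}
    \qquad\mbox{for all }a,b\in X.
  \end{equation}
  Then there is a unique map $U:G\to\Gamma$ with $U(ab)=J_aJ_b$ for
  all $a,b\in X$, and $U$ is a continuous homomorphism.
\end{theorem}

\section{Pairs of wedges: proofs}\label{sect:proofs}

\subsection{Proof of Lemma \ref{lem:wedges}}\label{sect:wedges}

Consider the wedge $\cW:=\{x:\,x^3>|x^0|\}=\{x:\,x_{11}>0>x_{22}\}$.
It is invariant under $\Lambda(g)$ if $g$ is diagonal. Conversely, if
$\Lambda(g)\cW=\cW$, then $\Lambda(g)$ permutes the two
future-directed light rays orthogonal to the edge. These pass through
${\rm diag}(1,0)$ and ${\rm diag}(0,1)$, and only the first lies in
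the closure of $\cW$. So both are preserved, and $g$ is diagonal.

The surjections $g\mapsto\Lambda(g)\cW$ and $g\mapsto g\sigma_3g^{-1}$
from $G$ onto $\bar Z$ and $X$ therefore have the same fibers. Both
are quotient maps,\footnote{Orbit maps of transitive Lie group actions
  are open. This applies to $X$ and to the two components of $Z$. The
  homeomorphism $(t,s)\mapsto(-t,s)$ exchanges these components
  without changing the wedge, so either of them defines the topology
  of $\bar Z$.}
so $\cW_{g\sigma_3g^{-1}}:=\Lambda(g)\cW$ defines an equivariant
homeomorphism. By equivariance, it is enough to check the other two
identities for $a=\sigma_3$. Here
$\cW_{-\sigma_3}=\Lambda(i\sigma_1)\cW=-\cW$, and the map
$x\mapsto-\sigma_3x\sigma_3$ reverses $x^0$ and $x^3$ while fixing
$x^1$ and $x^2$. \qed

\subsection{Products of two reflections}

We will use twice that if $g\in G$ and $b\in X$ satisfy $\tr(gb)=0$,
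then $gb$ and $bg$ belong to $X$.

\begin{lemma}\label{lem:quotient}
  The map $p:X\times X\to G$, $p(a,b):=ab$, is onto and is a quotient
  map.
\end{lemma}
\begin{proof}
  The matrices $b=\vec b\cdot\vec\sigma$ with real unit vectors $\vec b$
  form a compact subset $S$ of $X$. For given $g\in G$, the condition
  $\tr(gb)=0$ consists of two real homogeneous linear equations for
  $\vec b\in\reals^3$, so it has a solution $b\in S$. Then $g=p(gb,b)$.

  If $A\subset G$ has a closed preimage under $p$, then the set
  \[ \{(g,b)\in G\times S:\ \tr(gb)=0,\ (gb,b)\in p^{-1}(A)\} \]
  is closed. Its projection to $G$ is $A$, which is closed because $S$
  is compact.
\end{proof}

\begin{lemma}\label{lem:hom}
  Let $f$ be a map from $G$ into any group such that
  $f(ab)f(bc)=f(ac)$ for all $a,b,c\in X$. Then $f$ is a homomorphism.
\end{lemma}
\begin{proof}
  We first show that for each $g\in G$, the equation $f(g)f(y)=f(gy)$
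  holds for all $y$ in a dense open subset $O_g$ of $G$. If $g=\pm1$,
  it holds for all $y$: write $y=bc$ and put $a:=\pm b$.

  If $g\neq\pm1$, let $O_g:=\{y\in G:\,\det(gy-yg)\neq0\}$. In a
  Jordan basis for $g$, the matrix $g\sigma_1-\sigma_1g$ is either
  $\sigma_3$ or a nonzero multiple of $\sigma_2$, so $i\sigma_1\in O_g$.
  Thus $O_g$ is the complement of the zero set of a nonzero
  holomorphic function on the connected manifold $G$, and it is open
  and dense. For $y\in O_g$, some multiple $b$ of $gy-yg$ lies in $X$,
  and $\tr(gb)=\tr(by)=0$ by cyclicity of the trace. The hypothesis,
  with $a:=gb$ and $c:=by$, reads $f(g)f(y)=f(gy)$.

  Now let $g,h\in G$ be arbitrary, and choose
  $y\in O_{gh}\cap h^{-1}O_g\cap O_h$. Then
  \[ f(gh)f(y)=f(ghy)=f(g)f(hy)=f(g)f(h)f(y).\qedhere \]
\end{proof}

\subsection{Products of three reflections}

In this section and the next, $J$ is as in Theorem~\ref{thm:extension}.

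\begin{lemma}\label{lem:powers}
  A continuous map $V:\complex^\times\to\Gamma$ with $V(u^n)=V(u)^n$
  for all $u\in\complex^\times$ and $n\in\integers$ is a homomorphism.
\end{lemma}
\begin{proof}
  The equation $V(z)V(w)=V(zw)$ holds for all pairs $(z,w)=(u^m,u^n)$,
  so it suffices to show that these pairs are dense. Let $|z|\neq1$,
  and write $|w|=|z|^t$. For $m=2,4,8,\dots$, choose an odd integer
  $n$ with $|n-tm|\leq1$. When $u$ runs through the $m$th roots of $z$,
  the power $u^n$ runs through $m$ equally spaced points on the circle
  of radius $|z|^{n/m}$, since $n$ is prime to $m$. This radius tends
  to $|w|$ as $m\to\infty$. So suitable roots satisfy $u^m=z$ and
  $u^n\to w$.
\end{proof}

\begin{lemma}[Three reflections]\label{lem:three}
  If $a,b,c\in X$ are linearly dependent over $\complex$, then
  $abc\in X$ and $J_aJ_bJ_c=J_{abc}$.
\end{lemma}
\begin{proof}
  The traceless matrices form a three-dimensional space on which the
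  trace form is nondegenerate. So there is a traceless $N\neq0$ with
  $\tr(Na)=\tr(Nb)=\tr(Nc)=0$.

  Suppose first that $\det N\neq0$. In a basis diagonalizing $N$, the
  matrices $a$, $b$, and $c$ are of the form
  \[ e(z):=\begin{pmatrix}0&z\\1/z&0\end{pmatrix}\in X,
     \qquad\mbox{and}\qquad e(z)e(w)e(u)=e(zu/w). \]
  Put $I(z):=J_{e(z)}$ and $V(z):=I(z)I(1)$. By
  eq.~(\ref{eq:reflection}), one has
  $I(u^{n+1})=I(u^n)I(u^{n-1})I(u^n)$, so the product
  $I(u^{n+1})I(u^n)$ does not depend on $n\in\integers$. It equals
  $V(u)$ for $n=0$. Hence $V(u^{n+1})=V(u)V(u^n)$ and, as $V(1)=1$,
  also $V(u^n)=V(u)^n$. By Lemma~\ref{lem:powers}, $V$ is a
  homomorphism, and the statement follows from
  \[ I(z)I(w)I(u)=V(z)V(w)^{-1}V(u)I(1)=V(zu/w)I(1)=I(zu/w). \]

  If $\det N=0$, choose invertible traceless matrices $N_\nu\to N$ and
  a traceless $v$ with $\tr(Nv)\neq0$. For large $\nu$, the matrices
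  \[ a-\frac{\tr(N_\nu a)}{\tr(N_\nu v)}\,v \]
  are defined, and they tend to $a$. Rescaling them by factors tending
  to $1$ gives elements $a_\nu\to a$ of $X$ with $\tr(N_\nu a_\nu)=0$.
  Define $b_\nu$ and $c_\nu$ likewise. The first case applies to these
  triples, and the statement follows because $X$ is closed and $J$ is
  continuous.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extension}}

Suppose that $ab=cd$ with $a,b,c,d\in X$. Then $cab=d$ is traceless.
Since $\tr(\sigma_l\sigma_m\sigma_n)=2i\varepsilon_{lmn}$, the trace
of $cab$ is $2i$ times the determinant of the Pauli coordinates of
$c$, $a$, and $b$, so these matrices are linearly dependent.
Lemma~\ref{lem:three} yields $J_cJ_aJ_b=J_d$, i.e., $J_aJ_b=J_cJ_d$.

By Lemma~\ref{lem:quotient}, the formula $U(ab):=J_aJ_b$ therefore
defines a continuous map on all of $G$. Since
$U(ab)U(bc)=J_aJ_b^2J_c=U(ac)$, this map is a homomorphism by
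Lemma~\ref{lem:hom}. \qed

\subsection{Proofs of Proposition \ref{prop:sim} and Theorem \ref{thm:G_L}}

\begin{proof}[Proof of Proposition \ref{prop:sim}]
  Put $g:=ab$. If $\mu=\Lambda(h)$ commutes with $j_aj_b=\Lambda(g)$,
  then $hgh^{-1}=\pm g$. So $(c,d)=\pm\mu^2(a,b)$ implies
  $cd=h^2gh^{-2}=g$.

  Conversely, let $cd=g$. For $y\in G$ with $\tr y\neq-2$, define
  \[ r(y):=\frac{1+y}{\sqrt{2+\tr y}}, \]
  choosing a root with nonnegative real part. Since
  $\det(1+y)=2+\tr y$ and $(1+y)^2=(2+\tr y)\,y$, one has $r(y)\in G$
  and $r(y)^2=y$. Moreover, $\tr r(y)=\sqrt{2+\tr y}\neq-2$, so $r$
  can be applied again.

  Replacing $(c,d)$ by $(-c,-d)$ if necessary, assume
  $\tr(db)\neq-2$, and put $h:=r(r(db))$. Because $bgb=g^{-1}=dgd$,
  the matrix $g$ commutes with $db$, and hence with $h$, which is a
  polynomial in $db$. As $h^2$ is a multiple of $1+db$, the identity
  $(1+db)b=d(1+db)$ gives $h^2bh^{-2}=d$. Finally,
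  $h^2ah^{-2}=h^2gbh^{-2}=gd=c$, so $\mu:=\Lambda(h)$ has the required
  properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G_L}]
  By Lemma~\ref{lem:quotient} and Proposition~\ref{prop:sim}, $p$ and
  $\pi$ are quotient maps with the same fibers. So
  $\pi(a,b)\mapsto ab$ is a homeomorphism, and it carries
  $\tilde\lambda$ into $\Lambda$ by eq.~(\ref{eq:jj}). This proves (i)
  and (ii). The product transported from $G$ satisfies
  eq.~(\ref{eq:odot}), since $ab\,bc=ac$. If $\odot$ is any group
  product satisfying this equation, then the bijection
  $ab\mapsto\pi(a,b)$ from $G$ onto $(\G_L,\odot)$ is a homomorphism
  by Lemma~\ref{lem:hom}. This proves (iii).
\end{proof}

\section{Spin \& Statistics}\label{sect:spst}

We now identify $\G_L$ with $G$ and turn to the field theoretic setting
of Ref.~\cite{KL}, which consists of the following assumptions.

\begin{itemize}
\item[(A)] {\it Field operators.} $F$ is a linear map from
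  $\fC\otimes\test$ to operators in a separable Hilbert space $\cH$,
  where $\test:=C_0^\infty(\reals^{1+3})$ and where the component
  space $\fC$ may have any dimension.
  \begin{itemize}
  \item[(A.1)] A component $\mc\in\fC$ is determined by the operators
    $F(\mc\otimes\varphi)$, $\varphi\in\test$.
  \item[(A.2)] The field operators and their adjoints have a common
    dense invariant domain $\cD$.
  \end{itemize}
  The field operators $F(\mc\otimes\varphi)$ with
  ${\rm supp}\,\varphi\subset\cW_a$ and their adjoints generate a
  unital $*$-algebra $\bF(a)$ of operators on $\cD$.
  \begin{itemize}
  \item[(A.3)] The algebras $\bF(a)$ are nonabelian and pairwise
    distinct.
  \end{itemize}
\item[(B)] {\it Vacuum.} For some $\Omega\in\cD$, all the spaces
  $\bF(a)\Omega$ are dense in $\cH$.
\item[(C)] {\it Normal commutation relations.} A self-adjoint unitary
  $k$, the statistics operator, satisfies $k\Omega=\Omega$ and
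  $k\bF(a)k=\bF(a)$ for all $a$. Put $F_\pm:=\frac12(F\pm kFk)$. At
  spacelike separation, $F_+$ commutes with $F_+$ and $F_-$, whereas
  $F_-$ anticommutes with $F_-$.
\end{itemize}

Define the unitary $\kappa:=(1+ik)/(1+i)$, whose square is $k$. As in
Refs.~\cite{Kuc04,KL}, the commutation relations are understood to
include the adjoint fields, so that $\bF(a)$ commutes with
$\kappa\bF(-a)\kappa^\dagger$. The antilinear map
$A\Omega\mapsto A^*\Omega$, $A\in\bF(a)$, is then well defined and
closable.\footnote{Indeed,
  $\langle B\Omega,A^*\Omega\rangle=\langle A\Omega,B^*\Omega\rangle$
  for $B\in\kappa\bF(-a)\kappa^\dagger$, and the vectors $B\Omega$ are
  dense. This is the only use made of the commutation relations.}
The polar decomposition $S_a=J_a\Delta_a^{1/2}$ of its closure defines
the antiunitary {\it modular conjugation} $J_a$. As usual \cite{BR1},
$S_a=S_a^{-1}$ implies $J_a^2=1$, and
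$S_a\Omega=S_a^\dagger\Omega=\Omega$ implies $J_a\Omega=\Omega$. For a
Lorentz transformation $\mu$, write $\mu\varphi:=\varphi\circ\mu^{-1}$.

\begin{itemize}
\item[(D)] {\it Modular P$_1$CT-symmetry.} $J_a$ is a strongly
  continuous function of $a$, and there are
  involutions\footnote{They are called antilinear in Ref.~\cite{Kuc04}
    and linear in Ref.~\cite{KL}. Only the linearity of the products
    $C_aC_b$ matters below.}
  $C_a$ of $\fC$ with
  \[ J_aF(\mc\otimes\varphi)J_a
     =\kappa F(C_a\mc\otimes\overline{j_a\varphi})\kappa^\dagger
     \qquad\mbox{for all }a,\mc,\varphi. \]
\end{itemize}

The next lemma contains the commutation relations that are also the
starting point in Refs.~\cite{Kuc04,KL}. The argument is the one used
there.

\begin{lemma}\label{lem:modular}
  For all $a,b\in X$, one has
  \[ J_a\kappa=\kappa^\dagger J_a,\qquad J_{-a}=kJ_a,\qquad
     J_aJ_bJ_a=J_{aba}. \]
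\end{lemma}
\begin{proof}
  If a unitary or antiunitary operator $K$ maps the graph
  $\{(A\Omega,A^*\Omega):A\in\bF(b)\}$ onto the corresponding graph
  for $\bF(c)$, then $KS_bK^{-1}=S_c$, and $KJ_bK^{-1}=J_c$ since the
  polar decomposition is unique. For $K=k$, this shows that $k$
  commutes with each $J_a$. As $J_a$ is antilinear, the first relation
  follows.

  The operator $K_a:=\kappa^\dagger J_a$ fixes $\Omega$, and (D) reads
  \begin{equation}\label{eq:K}
    K_aF(\mc\otimes\varphi)K_a^{-1}=F(C_a\mc\otimes\overline{j_a\varphi}).
  \end{equation}
  The same holds for the adjoint operators. By eq.~(\ref{eq:jj}),
  $K_a$ thus maps the graph for $\bF(b)$ onto that for $\bF(-aba)$, so
  \[ J_{-aba}=\kappa^\dagger J_aJ_bJ_a\kappa=kJ_aJ_bJ_a. \]
  For $b=a$, this is the second relation. Applying that relation to
  the left-hand side gives the third.
\end{proof}

\begin{theorem}[Kuckert and Lorenzen]\label{thm:rep}
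  Assume (A)--(D).
  \begin{enumerate}[(i)]
  \item $\tilde W(\pi(a,b)):=J_aJ_b$ defines a strongly continuous
    unitary representation of $\G_L$ that leaves $\Omega$ fixed. There
    is a homomorphism $\lambda_W:\tilde W(\G_L)\to L_1$ with
    $\lambda_W\circ\tilde W=\tilde\lambda$.
  \item $\tilde D(\pi(a,b)):=C_aC_b$ defines a representation of
    $\G_L$ in $\fC$, and
    \begin{equation}\label{eq:covariance}
      \tilde W(g)F(\mc\otimes\varphi)\tilde W(g)^\dagger
      =F(\tilde D(g)\mc\otimes\tilde\lambda(g)\varphi)
      \qquad\mbox{for all }g,\mc,\varphi.
    \end{equation}
  \end{enumerate}
\end{theorem}
\begin{proof}
  With the strong topology, the unitary and antiunitary operators in
  $\cH$ form a Hausdorff topological group. By
  Lemma~\ref{lem:modular}, Theorem~\ref{thm:extension} applies and
  yields the representation $\tilde W$. It fixes $\Omega$ because each
  $J_a$ does.

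  Since $K_aK_b=J_aJ_b$, two applications of eq.~(\ref{eq:K}) give
  eq.~(\ref{eq:covariance}) for $g=ab$, with $C_aC_b$ in place of
  $\tilde D(g)$. By (A.1), at most one map $\tilde D(g)$ satisfies
  eq.~(\ref{eq:covariance}) for a given $g$. Hence $C_aC_b$ depends on
  $ab$ only, and $\tilde D(gh)=\tilde D(g)\tilde D(h)$ and
  $\tilde D(1)=1$.

  If $\tilde W(g)=1$, then eq.~(\ref{eq:covariance}) shows that
  $\bF(a)=\bF(gag^{-1})$ for all $a$. By (A.3), $g$ commutes with all
  of $X$, so $g=\pm1$. Therefore, $\tilde\lambda$ factors through
  $\tilde W$, which defines $\lambda_W$.
\end{proof}

\begin{theorem}[Spin-statistics connection]\label{thm:spst}
  Under the same assumptions, $\tilde W(-1)=k$, and
  \[ F_\pm(\mc\otimes\varphi)
     =F\left(\tfrac12\bigl(1\pm\tilde D(-1)\bigr)\mc\otimes\varphi\right)
     \qquad\mbox{for all }\mc,\varphi. \]
\end{theorem}
\begin{proof}
  Since $-1=(-a)a$, Lemma~\ref{lem:modular} gives
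  $\tilde W(-1)=J_{-a}J_a=k$. So eq.~(\ref{eq:covariance}) yields
  $kF(\mc\otimes\varphi)k=F(\tilde D(-1)\mc\otimes\varphi)$, and it
  remains to insert this into the definition of $F_\pm$.
\end{proof}

A field of spin $s$, for which $\tilde D(-1)=(-1)^{2s}$, is thus
bosonic if $2s$ is even and fermionic if $2s$ is odd.

\section{PCT-symmetry}\label{sect:pct}

The matrix picture also explains the observation of Ref.~\cite{Kuc04}
that the PCT-operator depends on a frame only through its handedness.
The matrices $a,b,c\in X$ of an orthonormal frame of $\reals^3$
satisfy $j_aj_bj_c=-1$, so $\Theta:=J_aJ_bJ_c$ implements the
reflection of all four coordinates. They also satisfy $abc=\pm i$,
where the sign is the handedness. Consequently,
\[ \Theta=\tilde W(ab)\,\tilde W(c\sigma_3)\,J_{\sigma_3}
   =\tilde W(\pm i\sigma_3)\,J_{\sigma_3}, \]
and the two operators obtained in this way differ by the factor $k$.

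\section*{Conclusion}

When wedges are written as matrices, the reflection group $\G_L$ is
$SL(2,\complex)$ with each element factored into two traceless
involutions, and the modular representation is the map
$ab\mapsto J_aJ_b$. Modular theory supplies two relations. The first,
$J_aJ_bJ_a=J_{aba}$, extends by continuity to all linearly dependent
triples, and this makes the map a well-defined representation. The
second, $J_{-a}=kJ_a$, is then the connection between spin and
statistics.

\end{document}
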